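\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[arrow,matrix,curve]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title[Path counting and embeddings]{Path counting and embeddings for
$C^*$-algebras of graphs with sinks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
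Suppose that a sink is attached to a row-finite graph $G$ in two ways.
Tomforde determined when one of the resulting $C^*$-algebras is a full
corner of the other, compatibly with the quotient maps onto $C^*(G)$. We give
a short elementary proof of his criteria, in which the embedding comes from
an injection between the two sets of paths to the sink. The proof needs no
computation of $\ext$, no absorption or uniqueness theorem, and no
classification of ideals. It also shows that Conditions~(L) and~(K) can be
dropped from the hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

The algebras of Cuntz and Krieger \cite{CK} are the $C^*$-algebras of finite
directed graphs in which every vertex emits an edge. The more general graph
algebras of \cite{KPR} allow infinitely many vertices and allow sinks, and so
one can ask how a graph algebra depends on the way a sink is attached.

Raeburn, Tomforde and Williams \cite{RTW} made this question precise by fixing
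a graph $G$ and comparing its \emph{1-sink extensions} $(E,v_0)$. Such an
extension is \emph{essential} when the new sink $v_0$ can be reached from all
of $G$. Its \emph{Wojciech vector} $\omega_E$ records, for each vertex of $G$,
how many paths from that vertex to $v_0$ leave $G$ at their first step. For
example, the following extension is essential and has $\omega_E=(1,1)$.
\vspace{.25in}
\[
G\quad
\xymatrix{w_1 \ar@(ul,ur)^{e} \ar[r]^{f} & w_2 \ar@(ul,ur)^{g}}
\qquad\qquad E\quad
\xymatrix{w_1 \ar@(ul,ur)^{e} \ar[r]^{f} \ar[dr]_{k} &
w_2 \ar@(ul,ur)^{g} \ar[d]^{h}\\ & v_0}
\]
The algebra $C^*(E)$ is an extension of $C^*(G)$ by an algebra of compact
operators. A \emph{$C^*(G)$-embedding} is an isomorphism of one such algebra
onto a full corner of another which respects the sinks and the quotient maps.

By \cite[Theorem 2.3]{RTW}, two essential extensions with
$\omega_{E_1}-\omega_{E_2}=(A_G-I)x$ have a common full corner of this kind,
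provided that $G$ has no sources and that $x$ and the $\omega_{E_i}$ have
finite support. Here $A_G$ is the vertex matrix. Tomforde then showed that one
of the $C^*(E_i)$ embeds into the other exactly when their Busby invariants
are CK-equivalent \cite[Theorem 3.4]{Tom}. From this he obtained the following
theorem, assuming for the last condition that every loop in $G$ has an exit
(Condition~(L)) \cite[Corollary 3.5 and Theorem 4.1]{Tom}.

\begin{theorem*}
For essential 1-sink extensions $E_1,E_2$ of a row-finite graph $G$, the
following are equivalent.
\begin{enumerate}
\item One of $C^*(E_1)$, $C^*(E_2)$ has a $C^*(G)$-embedding into the other.
\item The Busby invariants of $E_1$ and $E_2$ are CK-equivalent.
\item The Busby invariants have the same class in $\ext(C^*(G))$.
\item $[\omega_{E_1}]=[\omega_{E_2}]$ in $\coker(A_G-I)$.
\end{enumerate}
\end{theorem*}

He also treated non-essential extensions, under the stronger Condition~(K)
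\cite[Theorem 5.16]{Tom}. Let $V_E$ be the set of vertices having infinitely
many paths to the sink. For $v\in V_E$, let $\eta_E(v)$ count the paths from
$v$ to the sink that leave $V_E$ at their first step. With Condition~(K)
deleted, his result reads as follows.

\begin{theorem*}
Let $E_1,E_2$ be any 1-sink extensions of a row-finite graph $G$. One of
$C^*(E_1)$, $C^*(E_2)$ has a $C^*(G)$-embedding into the other if and only if
$V_{E_1}=V_{E_2}$ and $[\eta_{E_1}]=[\eta_{E_2}]$ in $\coker(A_F-I)$, where
$F$ is the subgraph of $G$ induced on $V_{E_1}$.
\end{theorem*}

We prove both theorems as displayed, together with the CK-equivalence
criterion for arbitrary 1-sink extensions.

The argument in \cite{Tom}, which is the only earlier one we know, depends on
the isomorphism $\ext(C^*(G))\cong\coker(A_G-I)$ established in the separate
paper \cite{TomExt}. That isomorphism uses the Cuntz-Krieger uniqueness
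theorem. It also uses the fact that essential extensions with the same $\ext$
class are CK-equivalent, which rests on Voiculescu's theorem \cite{Voi}. The
non-essential case requires in addition the ideal lattice and the primitive
ideal space of a graph algebra. None of this is needed here. Its place is
taken by one counting lemma (Lemma~\ref{realize}). The lemma lets us delete
finitely many paths at each vertex so that the remaining paths to the two
sinks can be matched, compatibly with the edges of $G$. Essential and
non-essential extensions are handled by the same argument.

Several ingredients are borrowed. The idea of modifying both extensions until
their Wojciech vectors agree is from \cite{RTW}, and deleting a single path is
the counterpart of a boundary outsplitting there. What we add is a way to make
all the deletions, possibly infinitely many, at once. Taking a maximal set
below a prescribed bound is a familiar device in chip-firing; see \cite{HKT}.
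The two constructions in \S\ref{cksec} are those of \cite[\S3]{Tom}, with
shorter verifications. The index calculation in Lemma~\ref{index} goes back to
\cite{CK}; compare \cite{TomExt,Cri}.

After fixing notation in \S\ref{prelim}, we relate embeddings to
CK-equivalence in \S\ref{cksec}. The second theorem above is proved in
\S\ref{gensec}. In \S\ref{esssec} we deduce the first, and finish with an
example and two remarks.

\section{Preliminaries}\label{prelim}

All graphs $G=(G^0,G^1,r,s)$ are countable and \emph{row-finite}, meaning that
each $s^{-1}(v)$ is finite. A path $\alpha=e_1\cdots e_n$ has
$r(e_j)=s(e_{j+1})$, and vertices count as paths of length zero. The algebra
$C^*(G)$ is universal for mutually orthogonal projections $p_v$ and partial
isometries $s_e$ such that $s_e^*s_e=p_{r(e)}$, and
$p_v=\sum_{s(e)=v}s_es_e^*$ when $v$ is not a sink. We put
$s_\alpha=s_{e_1}\cdots s_{e_n}$ and $s_v=p_v$, and use the same letters for
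the generators of every graph algebra. The entry $A_G(v,w)$ of the vertex
matrix counts the edges from $v$ to $w$. Cokernels always refer to the action
of this matrix on the full product $\prod_{G^0}\Z$. Inequalities between
vectors are entrywise.

Following \cite{RTW}, a \emph{1-sink extension} $(E,v_0)$ of $G$ is a
row-finite graph $E\supseteq G$ with these properties: the set
$H=E^0\setminus G^0$ is finite, supports no loop, and contains no source and
exactly one sink $v_0$; each edge outside $G^1$ ends in $H$; and sinks of $G$
remain sinks in $E$. It is \emph{essential} if each vertex of $G$ has a path
to $v_0$. For $v\in G^0$, the number of paths from $v$ to $v_0$ whose first
edge ends in $H$ is denoted $\omega_E(v)$.

Let $X$ be the set of paths in $E$ with range $v_0$, and let $X(v)$ consist of
those with source $v$. Let $I_{v_0}$ be the ideal generated by $p_{v_0}$. We
quote two basic facts about graph algebras, both of which are already needed
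to formulate the theorems.
\begin{itemize}
\item There is a surjection $\pi_E:C^*(E)\to C^*(G)$ with kernel $I_{v_0}$
which sends $s_e$ to $s_e$ and $p_v$ to $p_v$ for $e\in G^1$ and $v\in G^0$
\cite[Corollary 1.3]{RTW}.
\item The elements $s_\alpha s_\beta^*$ with $\alpha,\beta\in X$ are matrix
units with closed span $I_{v_0}$ \cite[Corollary 2.2 and its proof]{KPR}.
\end{itemize}
Given 1-sink extensions $(E_1,v_1)$ and $(E_2,v_2)$, a
\emph{$C^*(G)$-embedding} of $C^*(E_2)$ into $C^*(E_1)$ is an isomorphism
$\phi$ onto a full corner $pC^*(E_1)p$, where $p$ is a multiplier projection,
such that $\phi(p_{v_2})=p_{v_1}$ and $\pi_{E_1}\circ\phi=\pi_{E_2}$. Objects
attached to $E_i$ will carry the subscript $i$.

For any Hilbert space $\Hi$ we write $\pi:\B(\Hi)\to\Q(\Hi)=\B(\Hi)/\K(\Hi)$
for the quotient map, and $S\equiv T$ means that $S-T$ is compact. The algebra
$C^*(E)$ has a representation $\sigma$ on $\ell^2(X)$ in which $\sigma(p_v)$
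is the projection onto $\ell^2(X(v))$ and
\[
\sigma(s_e)\delta_\alpha=
\begin{cases}\delta_{e\alpha}&\text{if }r(e)=s(\alpha),\\
0&\text{otherwise.}\end{cases}
\]
It takes the $s_\alpha s_\beta^*$ to the standard matrix units, and so maps
$I_{v_0}$ isomorphically onto $\K(\ell^2(X))$. The \emph{Busby invariant} of
$E$ is the homomorphism $\tau:C^*(G)\to\Q(\ell^2(X))$ defined by
$\tau\circ\pi_E=\pi\circ\sigma$. We use $b\mapsto(\sigma(b),\pi_E(b))$ to
identify
\begin{equation}\label{pullback}
C^*(E)=\{(T,a)\in\B(\ell^2(X))\oplus C^*(G):\pi(T)=\tau(a)\}.
\end{equation}
This map is injective because $\sigma$ is injective on $\ker\pi_E$. It is
surjective because $\pi_E$ is surjective and its range contains
$\K(\ell^2(X))\oplus0$. It sends $p_{v_0}$ to $(T,0)$, where $T$ is the
projection onto $\mathbb{C}\delta_{v_0}$.

An operator $W:\Hi_2\to\Hi_1$ induces a map $\Ad W:\pi(T)\mapsto\pi(WTW^*)$.
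Homomorphisms $\tau_i:C^*(G)\to\Q(\Hi_i)$ are \emph{CK-equivalent} if some
isometry or coisometry $W$ satisfies $\tau_1=\Ad W\circ\tau_2$ and
$\tau_2=\Ad W^*\circ\tau_1$. When $W$ is an isometry, $\Ad W$ is an injective
homomorphism and the first equation implies the second. So CK-equivalence
means that, after interchanging the indices if necessary,
\begin{equation}\label{ck}
\tau_1=\Ad W\circ\tau_2\quad\text{for some isometry }W:\Hi_2\to\Hi_1.
\end{equation}
(When $X$ is finite, \cite{Tom} replaces our $\tau=0$ by the zero map into the
Calkin algebra of an infinite-dimensional space. Under either convention, the
Busby invariants CK-equivalent to it are exactly those that vanish.)

Finally, $\tau_1$ and $\tau_2$ have \emph{the same class in $\ext(C^*(G))$} if
\begin{equation}\label{ext}
\tau_1\oplus(\pi\circ\rho_1)=\Ad U\circ\big(\tau_2\oplus(\pi\circ\rho_2)\big)
\end{equation}
for some unitary operator $U$ and some possibly degenerate representations
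$\rho_i$ of $C^*(G)$ on separable Hilbert spaces \cite[\S15.6]{Bla}. Allowing a
unitary $u$ of the Calkin algebra in place of $U$ gives the same relation,
since one may add zero representations and lift $u\oplus u^*$ to a unitary.

\section{$C^*(G)$-embeddings and CK-equivalence}\label{cksec}

In the picture \eqref{pullback}, an embedding amounts to conjugation by an
isometry.

\begin{theorem}\label{ckthm}
Let $(E_1,v_1)$ and $(E_2,v_2)$ be 1-sink extensions of a row-finite graph
$G$. There is a $C^*(G)$-embedding of $C^*(E_2)$ into $C^*(E_1)$ if and only if
their Busby invariants satisfy \eqref{ck}. Hence one of the two algebras has a
$C^*(G)$-embedding into the other if and only if $\tau_1$ and $\tau_2$ are
CK-equivalent.
\end{theorem}

\begin{proof}[Proof of sufficiency]
Let $W$ be as in \eqref{ck}. Some unitary carries $W\delta_{v_2}$ to
$\delta_{v_1}$ and fixes every vector orthogonal to both. Composing with it
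changes $W$ by an operator of finite rank, so we may assume
$W\delta_{v_2}=\delta_{v_1}$. Then
\[
\phi(T,a)=(WTW^*,a)
\]
defines an injective homomorphism $C^*(E_2)\to C^*(E_1)$ with
$\phi(p_{v_2})=p_{v_1}$ and $\pi_{E_1}\circ\phi=\pi_{E_2}$.

Put $P=WW^*$. By \eqref{ck}, $\pi(P)$ acts as a unit on the range of $\tau_1$.
So multiplying the first coordinate by $P$ defines a multiplier projection $p$
of $C^*(E_1)$. Clearly $\im\phi\subseteq pC^*(E_1)p$. Conversely, if
$(T,a)\in C^*(E_1)$, then $(W^*TW,a)\in C^*(E_2)$ and
$p(T,a)p=\phi(W^*TW,a)$. Thus $\im\phi$ is a corner. An ideal containing it
contains $p_{v_1}$, hence $\ker\pi_{E_1}$, and is mapped onto $C^*(G)$ by
$\pi_{E_1}$. Such an ideal is all of $C^*(E_1)$, so the corner is full.
\end{proof}

\begin{proof}[Proof of necessity]
Let $\phi$ be a $C^*(G)$-embedding and put $\psi=\sigma_1\circ\phi$. For
$b\in C^*(E_2)$, \eqref{pullback} gives
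$p_{v_2}b^*bp_{v_2}=\|\sigma_2(b)\delta_{v_2}\|^2p_{v_2}$. Applying $\psi$, we
find that $\|\psi(b)\delta_{v_1}\|=\|\sigma_2(b)\delta_{v_2}\|$. The vector
$\delta_{v_2}$ is cyclic for $\sigma_2$, so
\[
W\sigma_2(b)\delta_{v_2}=\psi(b)\delta_{v_1}
\]
defines an isometry $W:\ell^2(X_2)\to\ell^2(X_1)$. It satisfies
$\psi(b)W=W\sigma_2(b)$ for all $b$, and hence also
$W^*\psi(b)=\sigma_2(b)W^*$.

For $\beta\in X_1$, the element $c=\phi(b)s_\beta\phi(p_{v_2})$ lies in
$\im\phi$, because $\im\phi$ is a corner. Therefore
$\psi(b)\delta_\beta=\sigma_1(c)\delta_{v_1}$ lies in the range of $W$. It
follows that
\[
\psi(b)=WW^*\psi(b)=W\sigma_2(b)W^*.
\]
Since $\pi(\psi(b))=\tau_1(\pi_{E_2}(b))$ and
$\pi(\sigma_2(b))=\tau_2(\pi_{E_2}(b))$, this gives \eqref{ck}.
\end{proof}

\section{$C^*(G)$-embeddability for arbitrary 1-sink extensions}\label{gensec}

We now decide from the graphs whether the isometry in \eqref{ck} exists. Fix a
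1-sink extension $(E,v_0)$ of $G$ and put
\[
V=V_E=\{v\in E^0:X(v)\text{ is infinite}\},\qquad Y=\bigcup_{v\in V}X(v).
\]
A path starting in $H$ stays in $H$, and there are only finitely many such
paths. So $V\subseteq G^0$. An edge with range in $V$ therefore belongs to $G$,
and its source is again in $V$. These edges form a subgraph $F$ of $G$ with
$F^0=V$. For $v\in V$, the infinite set $X(v)$ is the finite disjoint union of
the sets $eX(r(e))$ with $s(e)=v$. Hence \emph{$F$ has no sinks}.

Call a path in $Y$ a \emph{root} if its first edge is not in $F$. Every other
path in $Y$ has the form $e\alpha$ with $e\in F^1$ and $\alpha\in Y$. The
number of roots with source $v\in V$ is finite, and equals
\begin{equation}\label{eta}
\eta_E(v)=\omega_E(v)+\sum_{w\in G^0\setminus V}A_G(v,w)\,\#X(w).
\end{equation}

\begin{theorem}\label{genthm}
Let $E_1$ and $E_2$ be 1-sink extensions of a row-finite graph $G$. One of
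$C^*(E_1)$, $C^*(E_2)$ has a $C^*(G)$-embedding into the other if and only if
\begin{enumerate}
\item $V_{E_1}=V_{E_2}$, so that both extensions give the same graph $F$, and
\item $[\eta_{E_1}]=[\eta_{E_2}]$ in $\coker(A_F-I)$.
\end{enumerate}
\end{theorem}

\begin{remark}
These are the conditions of \cite[Theorem 5.16]{Tom}. The vector used there is
the right side of \eqref{eta}, with $V$ replaced by the set $\overline{v_0}$,
so we need only check that $\overline{v_0}=V$. A \emph{maximal tail} is a
nonempty set $\gamma\subseteq G^0$ such that any two of its vertices reach a
common vertex of $\gamma$, any vertex reaching $\gamma$ is in $\gamma$, and
each of its vertices emits an edge into $\gamma$. By definition,
$\overline{v_0}$ is the union of the maximal tails all of whose vertices reach
$v_0$. A vertex of such a tail has arbitrarily long paths to $v_0$, and so
lies in $V$. Conversely, each $v\in V$ begins an infinite path in $F$, and the
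vertices that reach this path form such a tail containing $v$.
\end{remark}

The sets of paths that we shall delete are of the following kind.

\begin{definition}
For $D\subseteq Y$ and $v\in V$, write $|D|(v)=\#(D\cap X(v))$. We call $D$ a
\emph{stump} if each $|D|(v)$ is finite, and $\alpha\in D$ whenever
$e\in F^1$ and $e\alpha\in D$. Its \emph{boundary} $\partial D$ is the set of
paths in $Y\setminus D$ that are not of the form $e\alpha$ with $e\in F^1$ and
$\alpha\in Y\setminus D$.
\end{definition}

Note that $D\cup\{\beta\}$ is again a stump for each $\beta\in\partial D$.

\begin{lemma}\label{boundary}
Let $D$ be a stump. Then $Y\setminus D$ consists of the paths $\mu\beta$, where
$\beta\in\partial D$ and $\mu$ is a path in $F$ with $r(\mu)=s(\beta)$, and
this factorization is unique. Moreover,
\begin{equation}\label{count}
|\partial D|=\eta_E+(A_F-I)|D|.
\end{equation}
\end{lemma}

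\begin{proof}
The set $Y\setminus D$ is closed under prefixing edges of $F$, so it contains
every $\mu\beta$. A path in $Y\setminus D$ is factored by removing initial
edges for as long as the result stays in $Y\setminus D$, and the definition of
$\partial D$ allows no other choice.

The paths in $X(v)$ that are not of the form $e\alpha$ with
$\alpha\in Y\setminus D$ are the $\eta_E(v)$ roots and the $(A_F|D|)(v)$ paths
$e\alpha$ with $\alpha\in D$. They include all of $D\cap X(v)$, and the rest of
them make up $\partial D\cap X(v)$.
\end{proof}

By \eqref{count}, the vector $d=|D|$ satisfies $\eta_E+(A_F-I)d\ge0$. The key
point is that for strictly positive $d$ there is no other constraint.

\begin{lemma}\label{realize}
Suppose that $d\in\prod_V\Z$ satisfies $d\ge1$ and $\eta_E+(A_F-I)d\ge0$. Then
$d=|D|$ for some stump $D$.
\end{lemma}

\begin{proof}
We first choose one path $\alpha_v\in X(v)$ for each $v\in V$, by induction on
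the distance from $v$ to $v_0$. Take a shortest path in $X(v)$. If it is a
root, let it be $\alpha_v$. Otherwise its first edge $e$ lies in $F$ and $r(e)$
is closer to $v_0$, and we put $\alpha_v=e\alpha_{r(e)}$. The paths $\alpha_v$
form a stump $D_0$ with $|D_0|=1\le d$.

By Zorn's lemma there is a stump $D\supseteq D_0$ that is maximal subject to
$|D|\le d$. Put $z=d-|D|\ge0$, and suppose that $z(v)>0$ for some $v$. By
maximality $|\partial D|(v)=0$, so \eqref{count} gives
\[
(A_Fz)(v)-z(v)=\big(\eta_E+(A_F-I)d\big)(v)\ge0.
\]
Thus some edge of $F$ leads from $v$ to a vertex where $z$ is again positive.
Repeating this, we obtain an infinite path $e_1e_2\cdots$ in $F$, starting at
$v$, with $|\partial D|(s(e_j))=0$ for all $j$.

If $\alpha\in D$ has source $r(e_j)$, then $e_j\alpha\in D$, since otherwise
$e_j\alpha$ would be in $\partial D$. Hence
$e_1\cdots e_n\alpha_{r(e_n)}\in D\cap X(v)$ for every $n$. These paths have
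unbounded length, although $D\cap X(v)$ is finite. This contradiction shows
that $z=0$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{genthm}]
Write $V$ for the common set in (1), and suppose that
$\eta_{E_1}-\eta_{E_2}=(A_F-I)x$. Put
\[
d_1=1+\max(-x,0),\qquad d_2=1+\max(x,0).
\]
Since $d_2-d_1=x$, we have
\begin{equation}\label{common}
\eta_{E_1}+(A_F-I)d_1=\eta_{E_2}+(A_F-I)d_2.
\end{equation}
This vector is nonnegative. Indeed, for each $v\in V$ there is an $i$ with
$d_i(v)=1$, and $(A_Fd_i)(v)\ge1$ because $F$ has no sinks.
Lemma~\ref{realize} therefore provides stumps $D_i\subseteq Y_i$ with
$|D_i|=d_i$.

By \eqref{count} and \eqref{common} there is a source-preserving bijection
$\theta:\partial D_2\to\partial D_1$. Put $L_i=Y_i\setminus D_i$. By
Lemma~\ref{boundary}, the formula $\theta(\mu\beta)=\mu\theta(\beta)$ extends
$\theta$ to a source-preserving bijection $L_2\to L_1$. Every edge with range
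in $V$ belongs to $F$, so
\begin{equation}\label{equivariant}
\theta(e\alpha)=e\theta(\alpha)\qquad
\text{for all $\alpha\in L_2$ and $e\in G^1$ with $r(e)=s(\alpha)$.}
\end{equation}
Let $N_i=X_i\setminus L_i$. After interchanging the indices and inverting
$\theta$ if necessary, we have $\#N_2\le\#N_1$. Extend $\theta$ in any way to
an injection $X_2\to X_1$, and define an isometry by
$W\delta_\alpha=\delta_{\theta(\alpha)}$.

Let $Q_i$ be the projection onto $\ell^2(L_i)$, so that $WQ_2W^*=Q_1$. Let $b$
be one of the generators $s_e$ or $p_v$, with $e\in G^1$ or $v\in G^0$. Since
$\theta$ preserves sources on $L_2$ and satisfies \eqref{equivariant}, we have
$W\sigma_2(b)Q_2=\sigma_1(b)WQ_2$. Also, $\sigma_i(b)$ is supported on a single
space $\ell^2(X_i(w))$, and $N_i\cap X_i(w)$ is finite: it equals
$D_i\cap X_i(w)$ if $w\in V$, and $X_i(w)$ if $w\notin V$. So
$\sigma_i(b)\equiv\sigma_i(b)Q_i$, and
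\[
W\sigma_2(b)W^*\equiv W\sigma_2(b)Q_2W^*=\sigma_1(b)Q_1\equiv\sigma_1(b).
\]
Thus the homomorphisms $\Ad W\circ\tau_2$ and $\tau_1$ agree on the generators
of $C^*(G)$, and Theorem~\ref{ckthm} gives the embedding. (The argument
includes the case $V=\emptyset$, in which $N_i=X_i$.)
\end{proof}

For the converse we recover $x$ as a vector of Fredholm indices.

\begin{definition}
An \emph{$F$-family with defect $\eta$} on a Hilbert space $\Hi$ consists of
projections $P_v$ for $v\in F^0$ and operators $S_e=P_{s(e)}S_eP_{r(e)}$ for
$e\in F^1$, such that each map
\[
R_v:\bigoplus_{e\in F^1,\ s(e)=v}P_{r(e)}\Hi\to P_v\Hi,\qquad
(\xi_e)\mapsto\sum_e S_e\xi_e,
\]
is an isometry whose range has finite codimension $\eta(v)$.
\end{definition}

For example, the operators $\sigma(p_v)$ and $\sigma(s_e)$ form an $F$-family
with defect $\eta_E$, since the basis vectors missed by $R_v$ are those
indexed by roots.

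\begin{lemma}\label{index}
For $i=1,2$, let $\{P^i_v,S^i_e\}$ be an $F$-family with defect $\eta_i$ on
$\Hi_i$. Suppose that an isometry $W:\Hi_2\to\Hi_1$ satisfies
$WP^2_vW^*\equiv P^1_v$ and $WS^2_eW^*\equiv S^1_e$ for all $v$ and $e$. Then
$\eta_1-\eta_2\in\im(A_F-I)$.
\end{lemma}

\begin{proof}
Regard $W_v=P^1_vWP^2_v$ as an operator $P^2_v\Hi_2\to P^1_v\Hi_1$. We have
$W_v^*W_v\equiv P^2_v$ and $W_vW_v^*\equiv P^1_v$, so $W_v$ is Fredholm. Put
$x(v)=\ind W_v$. From $WS^2_e\equiv S^1_eW$ we get
\[
W_vR^2_v\equiv R^1_v\bigoplus_{e\in F^1,\ s(e)=v}W_{r(e)},
\]
where the direct sum is finite. Taking indices gives
$x(v)-\eta_2(v)=-\eta_1(v)+(A_Fx)(v)$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{genthm}]
By Theorem~\ref{ckthm} and symmetry we may assume \eqref{ck}, so that
$\ker\tau_1=\ker\tau_2$. A vertex $v\in G^0$ lies in $V_{E_i}$ exactly when
$\sigma_i(p_v)$ has infinite rank, that is, when $\tau_i(p_v)\ne0$. This proves
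(1). For (2), apply Lemma~\ref{index} to the $F$-families
$\{\sigma_i(p_v),\sigma_i(s_e)\}$.
\end{proof}

\section{$C^*(G)$-embeddability and $\ext$ for essential 1-sink
extensions}\label{esssec}

For essential extensions the invariant of \S\ref{gensec} reduces to the class
of the Wojciech vector, and it depends only on the class in $\ext$.

\begin{theorem}\label{essthm}
For essential 1-sink extensions $E_1,E_2$ of a row-finite graph $G$, the
following are equivalent.
\begin{enumerate}
\item One of $C^*(E_1)$, $C^*(E_2)$ has a $C^*(G)$-embedding into the other.
\item $\tau_1$ and $\tau_2$ are CK-equivalent.
\item $\tau_1$ and $\tau_2$ have the same class in $\ext(C^*(G))$.
\item $[\omega_{E_1}]=[\omega_{E_2}]$ in $\coker(A_G-I)$.
\end{enumerate}
\end{theorem}

\begin{proof}
A sink of $G$ would be a sink of $E_i$ and could not reach $v_i$, so $G$ has no
sinks. Each vertex of $G$ thus begins arbitrarily long paths in $G$, all of
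which can be continued to $v_i$. Hence $V_{E_i}=G^0$, $F=G$ and
$\eta_{E_i}=\omega_{E_i}$. Theorems~\ref{ckthm} and~\ref{genthm} now show that
(1), (2) and (4) are equivalent.

If \eqref{ck} holds, then \eqref{ext} holds with $\rho_1=0$, $\rho_2=0$ and the
unitary
\[
U=\begin{pmatrix}W&1-WW^*\\0&W^*\end{pmatrix}:
\ell^2(X_2)\oplus\ell^2(X_1)\to\ell^2(X_1)\oplus\ell^2(X_2).
\]
So (2) implies (3). Finally, assume \eqref{ext}. Because $G$ has no sinks, the
defining relations of $C^*(G)$ make $\{\rho_i(p_v),\rho_i(s_e)\}$ a $G$-family
with defect $0$. Its direct sum with $\{\sigma_i(p_v),\sigma_i(s_e)\}$ has
defect $\omega_{E_i}$. Lemma~\ref{index}, applied to these sums and to $U$,
gives (4).
\end{proof}

\begin{example}
Let $G$ be the graph drawn in the introduction. Its loop $g$ has no exit, so
Condition~(L) fails. We have $(A_G-I)(x_1,x_2)=(x_2,0)$, so for two essential
extensions an embedding exists exactly when their Wojciech vectors agree at
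$w_2$.

Let $E_1$ be the extension in the picture, and obtain $E_2$ by deleting the
edge $k$. Then $\omega_{E_1}-\omega_{E_2}=(1,0)$. Taking $x=(0,1)$ gives
$d_1=(1,1)$ and $d_2=(1,2)$, and we may use
\begin{align*}
D_1&=\{k,\ h\},&\partial D_1&=\{ek,\ fh,\ gh\},\\
D_2&=\{fh,\ h,\ gh\},&\partial D_2&=\{efh,\ fgh,\ ggh\}.
\end{align*}
Match the two boundaries in the order listed. Counting the sinks themselves,
this leaves three paths of $X_1$ and four of $X_2$ unmatched. We obtain a
$C^*(G)$-embedding of $C^*(E_1)$ into $C^*(E_2)$.
\end{example}

\begin{remark}
For non-essential extensions, CK-equivalence cannot be replaced by equality in
$\ext$. Let $G$ have two vertices, two loops of length one at each, and no
other edges. Then $C^*(G)=\mathcal{O}_2\oplus\mathcal{O}_2$, whose $\ext$ group
vanishes \cite{CK}. Attaching the sink to only the first vertex, or to only
the second, gives different sets $V_E$, so neither algebra has a
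$C^*(G)$-embedding into the other. The first theorem in the introduction of
\cite{Tom} should therefore be read in the precise form given in
\cite[Theorem 3.4]{Tom}, which is contained in Theorem~\ref{ckthm}.
\end{remark}

\begin{remark}
If $\#N_1=\#N_2$ in the proof of Theorem~\ref{genthm}, then $\theta$ can be
extended to a bijection. In that case $W$ is unitary and the embedding is
onto. This always happens when $V$ is infinite, because each of the countable
sets $N_i$ contains a path from every vertex of $V$. In particular, when $G^0$
is infinite, the conditions of Theorem~\ref{essthm} hold if and only if there
is an isomorphism $\phi:C^*(E_2)\to C^*(E_1)$ with $\phi(p_{v_2})=p_{v_1}$ and
$\pi_{E_1}\circ\phi=\pi_{E_2}$.
\end{remark}

\end{document}
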